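\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\un}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sur}{/\!/}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem*{conv*}{Convention}
\theoremstyle{plain}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{The stable Picard group of a finite connected Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable Picard group of every finite dimensional connected graded cocommutative Hopf algebra over a field of positive characteristic. Only five groups occur. For the finite Hopf subalgebras of the Steenrod algebra, at every prime, we list all exotic elements.
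\end{abstract}

\maketitle

\begin{conv*}
The ground field $k$ has characteristic $p>0$. Hopf algebras are finite dimensional, connected, graded and cocommutative, with the Koszul sign rule; their duals are the only exception to cocommutativity. Modules are graded and finite dimensional unless stated otherwise. For $p=2$ all elements are called even.
\end{conv*}

\section{Introduction}

For a Hopf algebra $A$, let $\Pic(A)$ be the group of $\otimes$-invertible objects of its stable module category, up to isomorphism. For a Hopf subalgebra $B$, let $\Pic(A,B)$ be the kernel of restriction to $B$. Syzygies and shifts of the trivial module give a homomorphism
\[
\iota:\Z\oplus\Z\to\Pic(A),\qquad (n,m)\mapsto \un^{n,m}=\Omega^nk[m],
\]
where $[m]$ raises degrees by $m$. Elements outside its image are called \emph{exotic}.

The first exotic element was the Joker, which Adams and Priddy \cite{AP76} showed to generate the torsion of $\Pic(\A(1))\cong\Z^2\oplus\Z/2$ at $p=2$. Bhattacharya and Ricka \cite{BR17} proved that $\A(2)$ has no exotic elements, and Pan and Yan \cite{PY22} extended this to $\A(n)$ for all $n\ge2$, again at $p=2$. In the ungraded setting, invertible modules are called endotrivial. They were classified for abelian $p$-groups by Dade \cite{Da78} and for all $p$-groups by Carlson and Th\'evenaz \cite{CT04,CT05}. For unipotent group schemes, Carlson and Nakano \cite[\S4]{CN11} showed that they are syzygies of $k$ under several hypotheses, one of which is the connectedness of a certain variety. Benson and Carlson \cite{BC20} ($p\ge5$) and Chang and Farnsteiner \cite{CF22} ($p\ge3$) reached the same conclusion for all unipotent restricted Lie algebras.

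Here we compute $\Pic(A)$ for every $A$. The answer involves one variety and one family of exceptions. Every $A\neq k$ has a central Hopf subalgebra $Z$ of the form $k[z]/(z^p)$ or $\Lambda(z)$. Choose one, put $\bar A=A\sur Z$, and let $W\subset\operatorname{Proj}H^*(\bar A)$ be the zero locus of the kernel of inflation $H^*(\bar A)\to H^*(A)$. For $p=2$ and $t\geq1$, a \emph{joker algebra} $B_t$ is the dual of
\begin{equation}\label{eq:Bt}
k[x,\omega]/(x^{2q},\omega^2),\qquad q=2^t,\qquad
\Delta\omega=\omega\otimes1+x^q\otimes x+1\otimes\omega,
\end{equation}
where $x$ is primitive of any positive degree.

\begin{thmA}
Let $A\ne k$ be a Hopf algebra, and let $c$ be the number of connected components of $W$. Then $c\le2$, and:
\begin{enumerate}
\item if $c=0$, then $\iota$ is onto, and $\Pic(A)$ is $\Z$ if $\dim A=2$ and $\Z\oplus\Z/2$ otherwise;
\item if $c=1$, then $\iota$ is an isomorphism, unless $A$ is a joker algebra, in which case $\Pic(A)\cong\Z^2\oplus\Z/2$;
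\item if $c=2$, then $\iota$ is split injective and $\Pic(A)\cong\Z^3$.
\end{enumerate}
If $p$ is odd and $A$ is concentrated in even degrees, then $c\le1$, so there are no exotic elements.
\end{thmA}

For the Steenrod algebra the result is explicit. We use the Milnor basis elements $P^s_t$ and $Q_i$.

\begin{thmB}
Let $B\neq\F_p$ be a finite Hopf subalgebra of the mod $p$ Steenrod algebra that is not generated by one primitive element. Then $\iota:\Z^2\to\Pic(B)$ is an isomorphism, with exactly the following exceptions.
\begin{enumerate}
\item $p=2$ and $B=\langle P^0_t,\dots,P^t_t\rangle$ with $t\ge1$. Then $\Pic(B)\cong\Z^2\oplus\Z/2$, and the torsion is generated by a cyclic module $J_t$ of dimension $2^{t+1}+1$.
\item $p$ is odd and $B=\langle Q_0,P^0_n,\dots,P^{r-1}_n\rangle$ with $1\le r\le n$. Then $\Pic(B)\cong\Z^3$, and a third generator is the kernel of $B\otimes_{\Lambda(Q_0)}\F_p\to\F_p$.
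\end{enumerate}
\end{thmB}

Thus the Joker $J_1$ is the first member of an infinite family. At odd primes, $\Pic(\A(1))\cong\Z^3$ and $\Pic(\A(n))\cong\Z^2$ for $n\ge2$.

The proof studies $\Pic(A,Z)$ through the support variety of the $\bar A$-module $\nu_ZM$, where $\nu_Z$ is the top class of $Z$. This module was used by Carlson and Th\'evenaz, and then in \cite{CN11,PY22}. By induction on $A$, its support may be assumed to be finite. There are only finitely many invertible modules of a given dimension, so each point of that support has a finite orbit under the automorphisms of $A$ which need not preserve degrees. The key observation is that such points exist, outside the varieties of proper subalgebras, only for the joker algebras and a short list of small algebras. We treat those by hand in Section~\ref{sec:elementary} and carry out the induction in Section~\ref{sec:descent}. The appendices classify the central extensions that arise and bound $c$.

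\tableofcontents

\section{Set up}\label{sec:setup}

We write $A^+$ for the augmentation ideal, $A^\vee$ for the dual Hopf algebra, and $\nu_A$ for a nonzero element of top degree. Free, projective and injective modules coincide, and $M$ has exactly $\dim\nu_AM$ free summands \cite[Ch.~12]{Mar83}. If it has none, it is \emph{reduced}. A module $M$ is invertible if and only if $M^*\otimes M\cong k\oplus(\text{free})$. A reduced invertible module is therefore indecomposable, and every invertible module satisfies
\begin{equation}\label{eq:dim}
(\dim M)^2\equiv1\pmod{\dim A}.
\end{equation}
In particular $\iota$ is onto for the monogenic algebras $k[s]/(s^l)$ when $l$ is $2$, $4$, $2p$ or a power of an odd prime $p$. Extending the ground field is injective on $\Pic(A)$. An indecomposable module stays indecomposable when its grading is forgotten, and two such modules that become isomorphic differ by a shift \cite{GG82}.

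A \emph{supermodule} is a module graded only by parity. An \emph{automorphism} of $A$ preserves the Hopf structure and parity, but not necessarily degrees. The next lemma is due to Dade for groups, and we repeat the argument of \cite[Theorem 3.5]{CN11}.

\begin{lemma}\label{lem:finite}
If $k$ is algebraically closed, there are finitely many isomorphism classes of invertible supermodules of each dimension.
\end{lemma}

\begin{proof}
Consider the variety of supermodule structures on a fixed super vector space, and let $M$ be an invertible point. The points $M'$ for which $\nu_A$ has rank at least $((\dim M)^2-1)/\dim A$ on $M'\otimes M^*$ form an open neighborhood of $M$. For these, $M'\otimes M^*$ is the sum of a free module and a line, so $M'$ is stably isomorphic to $M$ up to parity. The neighborhood thus contains finitely many isomorphism classes. Finitely many such neighborhoods cover the invertible points.
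\end{proof}

A nonzero homogeneous primitive $z$ is \emph{short} if $z^e=0$, where $e=p$ for even $z$ and $e=2$ for odd $z$. A primitive of maximal degree is short and central, since $z^e$ and the adjoint action of $A^+$ on $z$ give primitives of higher degree. We fix a central short primitive $z$, and put $Z=k[z]/(z^e)$ and $\bar A=A\sur Z$. For $Z$ the map $\iota$ is onto. Its kernel is generated by $\ell=(1,-|z|)$ if $e=2$, and by $\ell=(2,-p|z|)$ otherwise. Put $L=\iota(\ell)\in\Pic(A,Z)$, and write $L^n$ for its tensor powers. Then
\begin{equation}\label{eq:pushout}
\Pic(A)\cong\bigl(\Z^2\oplus\Pic(A,Z)\bigr)/\langle(\ell,L^{-1})\rangle .
\end{equation}

The ring $H^*(A)=\ext^{*,*}_A(k,k)$ is finitely generated, and $\ext_A^{*,*}(k,M)$ is a finite module over it \cite{Wi81}. Let $R(A)$ be the commutative ring $H^*(A)$ modulo nilpotents. Let $V_A$ be its $\operatorname{Proj}$ for the cohomological grading, and let $V_A(M)\subset V_A$ be the support of $\ext_A^{*,*}(k,M)$. This makes sense for supermodules too. The internal grading gives an action of $\Gm$ on $V_A$, which preserves $V_A(M)$ if $M$ is graded. We use the following standard properties \cite[Ch.~5]{Be91}, \cite{BIK08,BPW21}.
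\begin{itemize}
\item[(V1)] $V_A(M)$ is empty if and only if $M$ is free. One has $V_A(M^*)=V_A(M)$ and $V_A(M\otimes M')\subset V_A(M)\cap V_A(M')$. In a short exact sequence, the support of each term lies in the union of the other two supports.
\item[(V2)] If a class $\rho$ of even cohomological and internal degree is represented by a surjection $\un^{s,-t}\to k$ with kernel $X_\rho$, then $V_A(X_\rho\otimes M)=V(\rho)\cap V_A(M)$.
\item[(V3)] A partition of $V_A(M)$ into two closed sets comes from a direct sum decomposition of $M$.
\end{itemize}

The primitives of $A^\vee$ are the elements of $H^1(A)$. For a homogeneous $\lambda\in H^1(A)$, put $b_\lambda=\lambda^2$ if $p=2$ or $\lambda$ is odd, and $b_\lambda=\beta P^0\lambda$ otherwise. A short primitive $\lambda\in A^\vee$ defines a monogenic quotient of $A$, whose Hopf kernel we denote by $A_\lambda$. The following is essentially contained in \cite{Wi81}.

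\begin{lemma}\label{lem:sub}
Every proper Hopf subalgebra lies in some $A_\lambda$. For every Hopf subalgebra $B$, the map $V_B\to V_A$ is a homeomorphism onto a closed subset, and $V_B(M)=V_B\cap V_A(M)$. Moreover $V_{A_\lambda}=V(b_\lambda)$.
\end{lemma}

\begin{proof}
An element of least degree in the kernel of $A^\vee\to B^\vee$ is primitive, and one of its powers is short. This proves the first claim and reduces the others to $B=A_\lambda$. Put $C=A\sur B$. Then $\ext_B(k,M)=\ext_A(k,C^\vee\otimes M)$. Over $C$, the free module and the cone of $b_\lambda$ generate the same thick ideal of the derived category. So the finite map $V_B\to V_A$ sends $V_B(M)$ onto $V(b_\lambda)\cap V_A(M)$.

The spectral sequence $H^*(C,H^*(B))\Rightarrow H^*(A)$ is finite over a noetherian ring of permanent cycles, so it stops at a finite page. The generator of $C$ and the differentials act as derivations. Hence every element of $R(B)$ has a $p^j$th power that comes from $R(A)$, and the map is injective.
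\end{proof}

By Lemma~\ref{lem:sub} and induction, the classes of positive degree inflated from $\bar A$ have the point $V_Z$ as their common zero locus. So inflation defines a map $\pi:V_A\setminus V_Z\to V_{\bar A}$. Write $R(Z)=k[v]$. Since $R(Z)$ is finite over $R(A)$, we can fix a bihomogeneous class $\rho$ as in (V2) with $\rho|_Z=v^{n_0}$ and $n_0>0$. It is represented by a surjection $L^{n_0}\to k$ whose kernel is $Z$-free.

\begin{lemma}\label{lem:W}
We have $W=\pi(V_A\setminus V_Z)=\pi(V(\rho))$. If $Z\subset B\subset A$, then the variety $W$ of $B$ is $W\cap V_{\bar B}$.
\end{lemma}

\begin{proof}
We may assume $k$ algebraically closed. The multiplication $A\otimes Z\to A$ induces a map $R(A)\to R(A)[v]$. It fixes inflated classes and sends $\rho$ to a monic polynomial in $v$. So every point of the affine cone over $V_A$ has a translate, with the same image under $\pi$, on which $\rho$ vanishes. Therefore the image of $\pi$ is $\pi(V(\rho))$. This set is closed, and so it equals $W$. The last claim reduces to $B=A_\lambda$, where it holds because $b_\lambda$ is inflated from $\bar A$.
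\end{proof}

We next name the algebras that occur in the induction. Let $\Gamma_r$ be the dual of $k[x]/(x^{p^r})$, with $x$ even and primitive of degree $d$. Thus $\Gamma_r=k[u_0,\dots,u_{r-1}]/(u_i^p)$ with $|u_i|=p^id$, and its coproduct is Witt vector addition. For $p$ odd, let $\Lambda=\Lambda(\sigma)$ with $\sigma$ odd. For $p$ odd and $d\equiv2\bmod4$, write $u=u_{r-1}$ and put
\[
E_{m,r}=k[u_0,\dots,u_{r-1},\sigma]/(u_0^p,\dots,u_{r-2}^p,\ u^p-\sigma^2,\ u^{p^m}),\qquad m,r\ge1 .
\]
This algebra is strictly commutative. The element $\sigma$ is primitive of degree $p^rd/2$, and the $u_i$ again have the Witt coproduct. In particular $E_{1,r}=\Gamma_r\otimes\Lambda$. These are graded forms of the Witt elementary supergroup schemes of \cite{BIKP21}.

\begin{de}
The algebras $\Gamma_r$, $\Lambda$ and $E_{m,r}$ are called \emph{basic}. The following algebras are called \emph{small}:
\[
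k[s]/(s^{p^2}),\quad k[\sigma]/(\sigma^{2p}),\quad \Gamma_2,\quad
\Gamma_1\otimes\Gamma_1,\quad\Gamma_1\otimes\Lambda,\quad\Lambda\otimes\Lambda,\quad E_{m,1}\ (m\ge2),
\]
where the degrees in the two tensor factors are arbitrary. For $k$ algebraically closed, a closed point of $V_A$ is \emph{minimal} if it is fixed by $\Gm$ and lies in no $V_B$ with $B\ne A$.
\end{de}

Basic algebras are complete intersections, and their rings $R$ are polynomial \cite{BIKP21}. So their varieties, and those of their tensor products, are irreducible. The first two small algebras have $W=\emptyset$; for the others $V_A$ is a curve. The next statement is proved in Appendix~\ref{app:ext}.

\begin{pro}\label{pro:move}
Let $k$ be algebraically closed.
\begin{enumerate}
\item A Hopf algebra with a minimal point is basic.
\item If $\xi\in V_{\bar A}$ is minimal, then $A$ is small, or $A$ is a joker algebra and $\xi\notin W$, or $\xi$ has an infinite orbit under the automorphisms of $A$ that preserve $Z$.
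\end{enumerate}
\end{pro}

\section{Elementary cases: small algebras and joker algebras}\label{sec:elementary}

\begin{pro}\label{pro:small}
If $k$ is algebraically closed and $A$ is small, then $\iota$ is onto.
\end{pro}

The algebras with an odd generator need two lemmas, in which $k$ is algebraically closed.

\begin{lemma}\label{lem:complex}
If $A=K\otimes\Lambda(\sigma)$ with $K\ne k$, then $\iota$ is onto.
\end{lemma}

\begin{proof}
Let $M$ be reduced and invertible. The group $k^\times$ acts on $A$ by scaling $\sigma$. By Lemma~\ref{lem:finite}, the stabilizer of the class of $M$ has finite index in this divisible group, so it is everything. Choose $\mu\in k^\times$ of order greater than $\dim M$, and a $K$-linear bijection $f$ of $M$ with $f\sigma=\mu\sigma f$. The generalized eigenspaces of $f$ make $M$ a bounded complex of $K$-modules $M^i$ with differential $\sigma$.

Since $M$ is invertible over $K$, exactly one term $M^j$ is not $K$-free. Since it is invertible over $\Lambda$, its homology is a line, in some position $h$. The integer $h-j$ is additive under tensor products, and it equals $1$ for $\Omega k=(K^+\to K\sigma)$. After tensoring with a power of $\Omega k$, removing free summands and reindexing, we may assume $h=j=0$.

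If the first nonzero term had negative index, it would be $K$-free and $\sigma$ would be injective on it. Then $\sigma\nu_KM\neq0$, although $M$ is reduced. The same argument applies to $M^*$. So $M=M^0$, and $M$ is a line.
\end{proof}

\begin{lemma}\label{lem:witt}
If $A=E_{m,1}$ with $m\geq2$, then $\iota$ is onto.
\end{lemma}

\begin{proof}
Put $K=k[u]/(u^{p^m})$, so that $A\sur K=\Lambda$. Let $\lambda,\zeta\in H^1(A)$ be dual to $u,\sigma$, and let $w\in H^2(A)$ be dual to the relation $u^{p^m}$. The Tate cohomology of $K$ is $k[w^{\pm1}]\otimes\Lambda(\lambda)$. Let $M$ be invertible. As $\iota$ is onto for $K$, we may assume $M\in\Pic(A,K)$. Put $T^j=\hat H^j(A,M)$ and $U^j=\hat H^j(K,M)$, summed over internal degrees. Each $U^j$ is a line, and there is an exact sequence
\[
T^{j-1}\xrightarrow{\ \zeta\ }T^j\xrightarrow{\ \res\ }U^j\xrightarrow{\ \mathrm{tr}\ }T^j\xrightarrow{\ \zeta\ }T^{j+1}.
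\]
Let $\Sigma$ be the set of $j$ for which $\res\ne0$. Multiplication by $w$ and $\lambda$ shows that $j\in\Sigma$ implies $j+2\in\Sigma$, and also $j+1\in\Sigma$ if $j$ is even. Moreover
\[
\dim T^j-\dim T^{j-1}=\#(\Sigma\cap\{j-1,j\})-1 .
\]
Since $V_A(M)=V_A(M^*)$ is a curve, $\dim T^j$ is unbounded both as $j\to\infty$ and, by Tate duality, as $j\to-\infty$. Hence $\Sigma$ has a least even element $j_0$ and a least odd element $j_1\le j_0+1$. In particular $\zeta$ is injective in high degrees and surjective in low degrees.

We claim that $j_1=j_0+1$. Put $T_\infty=\bigcap_n\zeta^nT$. Each $T^j$ is finite dimensional, so $\zeta T_\infty=T_\infty$. An element killed by a power of $\zeta$ is killed by a power of $w$, so it restricts to zero and is divisible by $\zeta$. Repeating this shows that it lies in $T_\infty$. Therefore $\bar T=T/T_\infty$ is bounded below and $\zeta$-torsion free, and $\bar T/\zeta\bar T=\res(T)$. It follows that $\bar T$ is free over $k[\zeta,w]$ on two classes $f_0,f_1$ of degrees $j_0,j_1$.

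We have $\res(\lambda f_1)=0$, so for degree reasons $\lambda f_1$ is a scalar multiple of $\zeta f_1$. Now $\lambda^2=0$ gives $\lambda f_1=0$ and $\lambda f_0=gf_1$, for some homogeneous $g\in k[\zeta,w]$. Modulo $\zeta$, the polynomial $g$ is a nonzero multiple of $w^{(j_0+1-j_1)/2}$. The ideal $(g)$ is the annihilator of the $\lambda$-homology of $\bar T$, so it depends only on the supermodule $M$. By Lemma~\ref{lem:H2}, there are automorphisms of $A$ that fix $\lambda$ and $\zeta$ and add any given multiple of $\zeta^2$ to $w$. By Lemma~\ref{lem:finite}, the ideal $(g)$ has only finitely many images under them. So $g$ is constant, which proves the claim.

Replace $M$ by a reduced even syzygy, so that $j_0=0$. Since $0\in\Sigma$, there is a homogeneous $y\in M$ with $A^+y=0$ that spans the trivial summand of $M|_K$. This element also generates $U^{-1}\subset M/K^+M$. Since $-1\notin\Sigma$, its transfer in $T^{-1}=M/A^+M$ is nonzero. So $ky$ is a direct summand, and $M=ky$.
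\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:small}]
The two monogenic algebras are covered by \eqref{eq:dim}. Over the group algebra of an abelian unipotent group scheme, every endotrivial module is stably a syzygy of $k$. This is Dade's theorem, in the form \cite[Lemma 3.3]{CN11}. Together with \cite{GG82} it covers $\Gamma_2$ and $\Gamma_1\otimes\Gamma_1$. The two lemmas cover the rest.
\end{proof}

Now let $k$ be any field of characteristic $2$, and let $B=B_t$. In the basis dual to the monomials of \eqref{eq:Bt}, let $y_a$ correspond to $x^a$ and $z$ to $\omega$, and put $u=y_q$. The elements $y_a$ and $y_az$ with $a<q$ span a normal Hopf subalgebra $K=\Gamma_t\otimes Z$, and $B=K\oplus Ku$. Dualizing the coproduct shows that $z$ is central and that
\begin{equation}\label{eq:rel}
uy_a+y_au=y_{a-1}z\quad(0<a<q),\qquad u^2=y_{q-1}z=\nu_K .
\end{equation}
So $K^+u$ is a left ideal. We define the \emph{higher joker}
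\[
J_t=(B/K^+u)[-|u|].
\]
Its restriction to $K$ is $K[-|u|]\oplus k$, so it has dimension $2q+1$. By Lemma~\ref{lem:steenrod} and Lemma~\ref{lem:sub}, $V_K=V_B$. Hence a $K$-free $B$-module is free, and $W=V_{\Gamma_t}$ is nonempty and connected. Applying the first fact to the kernel of $J_t^*\otimes J_t\to k$ shows that $J_t$ is invertible.

\begin{pro}\label{pro:joker}
The group $\Pic(B,K)$ has order two and is generated by $J_t$. If $B\subsetneq A$, then $J_t$ is not the restriction of an element of $\Pic(A)$.
\end{pro}

\begin{proof}
Let $M\in\Pic(B,K)$ be reduced. Being indecomposable, it lives in degrees divisible by $|x|$, so we may take $|x|=1$. Write $M|_K=km\oplus F$, with $|m|=0$ and $F$ free on homogeneous elements $g_i$. Suppose that the least degree in $M$ is negative, and let $g$ be one of the $g_i$ in that degree.

The element $\nu_B=\nu_Ku$ kills $M$, so $ug\in km\oplus K^+F$. For degree reasons,
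\[
ug=\alpha m+\sum_i\alpha_iy_{n_i}g_i,\qquad 0<n_i<q .
\]
By \eqref{eq:rel}, $K^+um=0$. As $um$ has nonzero degree, it lies in $\nu_KF$. Suppose that some $\alpha_i\ne0$, and let $n$ be the least corresponding $n_i$. Let $I\subset K$ be the ideal spanned by the $y_a$ and $y_az$ with $a\ge n$. It contains $\nu_K$. Applying $u$ to the displayed equation and using \eqref{eq:rel} gives
\[
\sum_{n_i=n}\alpha_i\,y_{n-1}z\,g_i\in IF,
\]
which is false. So $ug=\alpha m$, and $\alpha\ne0$ because $u^2g=\nu_Kg\neq0$. Thus $Bg=Kg\oplus km\cong J_t$. The quotient $M/Bg$ is $K$-free, hence free, hence zero. So $M\cong J_t$.

If $M$ is nonzero in a positive degree, the same argument gives $M^*\cong J_t$. In particular $J_t^*\cong J_t$. Otherwise $M$ is concentrated in degree zero and equals $k$. This proves the first claim.

For the second, an extension $M$ of $J_t$ would have $\dim M\equiv2q+1\bmod4q$. Then $(\dim M)^2\equiv4q+1\bmod8q$. This contradicts \eqref{eq:dim}, because $8q$ divides $\dim A$.
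\end{proof}

\section{Descent to $\Pic(A)$}\label{sec:descent}

For $M\in\Pic(A,Z)$ we have $M|_Z\cong k\oplus(\text{free})$. Define
\[
N(M)=z^{e-1}M,\qquad S(M)=V_{\bar A}(N(M)).
\]
Free summands of $M$ contribute free summands to the $\bar A$-module $N(M)$, so $S(M)$ depends only on the stable class. The definition also applies to supermodules. It commutes with extension of the ground field. By Lemma~\ref{lem:sub}, $S(M|_B)=S(M)\cap V_{\bar B}$ whenever $Z\subset B\subset A$. The next lemma adapts ideas of \cite{CT04,CT05}.

\begin{lemma}\label{lem:S}
Let $M,M'\in\Pic(A,Z)$.
\begin{enumerate}
\item $S(M)$ is empty if and only if $M$ is trivial.
\item $S(M^*)=S(M)$ and $S(M\otimes M')\subset S(M)\cup S(M')$.
\item If $M\to M'$ is onto with $Z$-free kernel $X$, and $M'$ is trivial, then $S(M)=\pi(V_A(X))$.
\item $W\subset S(L^n)$ for all $n\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
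Write $N=N(M)$ and $N'=N(M')$.

(1) We have $\dim M=1+e\dim N$ and $\nu_AM=\nu_{\bar A}N$. So $N$ is free if and only if $M$ is the sum of a free module and a line.

(2) The module $N(M^*)$ is a shift of $N^*$. For the product, write $M^Z$ for the kernel of $z$, so that $M^Z/N\cong k$. Let $M'_j$ be the kernel of $z^j$ on $M'$, and put $X_j=(M\otimes M'_j)^Z$. Then $X_1=M^Z\otimes M'^Z$. For $2\le j\le e$, the quotient $M'_j/M'_{j-1}$ is a shift of $N'$, so $X_j/X_{j-1}$ embeds in $M^Z\otimes N'$ up to shift. The image is $N\otimes N'$. Indeed, taking $Z$-invariants after tensoring with the free part of $M|_Z$ is exact, and the trivial summand contributes nothing.

Now $N(M\otimes M')$ has codimension one in $X_e$, and it meets $X_1$ in $N\otimes M'^Z+M^Z\otimes N'$. So it has a filtration whose quotients are shifts of $N\otimes M'^Z$, $N'$ and $N\otimes N'$. Apply (V1).

(3) The surjection splits over $Z$, so $N$ is an extension of the free module $N'$ by $X^Z$. Since $X$ is $Z$-free, $\ext_{\bar A}(k,X^Z)=\ext_A(k,X)$. The support of this module over $R(\bar A)$ is $\pi(V_A(X))$.

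(4) By (2) we may take $n>0$. Applying (3) to $\rho^n$ and using Lemma~\ref{lem:W} gives $S(L^{nn_0})=W$. By (2), this set lies in $S(L^n)$.
\end{proof}

Put $D(M)=W\cap\bigcap_{n\in\Z}S(M\otimes L^{-n})$. This set, like $S(M)$, is compatible with restriction to subalgebras containing $Z$.

\begin{lemma}\label{lem:step}
Let $k$ be algebraically closed, and let $Y$ be $S(M)$ or $D(M)$. Suppose that $Y$ is nonempty and misses $V_{\bar B}$ whenever $Z\subset B\subsetneq A$. Then $A$ is small, or $A$ is a joker algebra and $Y\not\subset W$.
\end{lemma}

\begin{proof}
The closed set $Y$ misses a hypersurface $V(b_\lambda)$ of the projective variety $V_{\bar A}$, so it is finite. It is $\Gm$-stable, so its points are fixed, and therefore minimal. Let $\phi$ be an automorphism of $A$ that preserves $Z$. It preserves $W$ and the stable class of the supermodule $L$. So it carries $Y$ to the corresponding set for the twist $\phi^*M$. By Lemma~\ref{lem:finite}, only finitely many sets arise in this way. Hence the points of $Y$ have finite orbits, and Proposition~\ref{pro:move} applies.
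\end{proof}

\begin{pro}\label{pro:type}
For $M\in\Pic(A,Z)$ and $\xi\in W$, there is a unique integer $n$ with $\xi\notin S(M\otimes L^{-n})$. It is locally constant in $\xi$. This defines a homomorphism
\[
\tau:\Pic(A,Z)\to\Z^c\qquad\text{with}\qquad\tau(L)=(1,\dots,1).
\]
\end{pro}

\begin{proof}
Uniqueness and additivity follow from Lemma~\ref{lem:S}(2) and (4). The sets $W\setminus S(M\otimes L^{-n})$ are open, so it remains to prove that $D(M)=\emptyset$. We may take $k$ algebraically closed, and we use induction on $\dim A$. If $D(M)\ne\emptyset$, then $A$ is small by Lemma~\ref{lem:step}. By Proposition~\ref{pro:small}, $M$ is then a power of $L$, and so $D(M)=\emptyset$ after all.
\end{proof}

\begin{pro}\label{pro:kernel}
Let $M\in\Pic(A,Z)$ satisfy $S(M)\cap W=\emptyset$. If $p=2$, assume also that $\dim M\equiv1\bmod4$. Then $M$ is trivial, or $A$ is a joker algebra $B_t$ and $M$ is stably $J_t$.
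\end{pro}

\begin{proof}
First let $k$ be algebraically closed, and use induction on $\dim A$. By the second part of Proposition~\ref{pro:joker}, $M$ is trivial on every $B$ with $Z\subset B\subsetneq A$. Suppose that $M$ is nontrivial. By Lemmas~\ref{lem:S}(1) and~\ref{lem:step}, $A$ is small or a joker algebra. In the second case $M\in\Pic(B_t,K)$, and Proposition~\ref{pro:joker} applies.

If $A$ is small, then $M$ is stably $L^n$ with $n\neq0$. Lemma~\ref{lem:S}(4) forces $W=\emptyset$, so $A$ is $k[s]/(s^{p^2})$ or $k[\sigma]/(\sigma^{2p})$. For $p$ odd, $L$ is trivial over these algebras. For $p=2$, it has order two and dimension $3$. Both contradict our assumptions on $M$.

For general $k$, it remains to see that $A$ is a joker algebra if it becomes one over the algebraic closure. Choose $x\in A^\vee$ nonzero of least positive degree, and choose $\omega$ indecomposable of degree $(q+1)|x|$. Then $x^{2q}=\omega^2=0$, and the reduced coproduct of $\omega$ is $\alpha x^q\otimes x+\alpha'x\otimes x^q$ with $\alpha\ne\alpha'$ in $k$. Replacing $\omega$ by $(\omega+\alpha'x^{q+1})/(\alpha+\alpha')$ gives \eqref{eq:Bt}.
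\end{proof}

The construction in the next proof is Carlson's \cite{Ca06}.

\begin{lemma}\label{lem:realize}
The image of $\tau$ has finite index in $\Z^c$.
\end{lemma}

\begin{proof}
Let $W=W'\sqcup W''$ be a partition into closed sets. By (V2) and (V3), the kernel of $\rho:L^{n_0}\to k$ splits as $X'\oplus X''$, with supports $V(\rho)\cap\pi^{-1}W'$ and $V(\rho)\cap\pi^{-1}W''$. Put $M=L^{n_0}/X''$. There are exact sequences
\[
0\to X'\to M\to k\to0,\qquad0\to X''\to L^{n_0}\to M\to0 .
\]
So $M$ becomes invertible modulo the thick tensor ideal generated by $X'$, and also modulo the one generated by $X''$. The kernel of $M^*\otimes M\to k$ therefore lies in both ideals. It has empty support, so $M$ is invertible.

The first sequence gives $M\in\Pic(A,Z)$, and $S(M)=W'$ by Lemma~\ref{lem:S}(3). The second, tensored with $M^*$, gives $S(L^{n_0}\otimes M^*)\subset W''$. So $\tau(M)$ is $n_0$ on $W'$ and $0$ on $W''$.
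\end{proof}

\begin{proof}[Proof of Theorem A]
The bounds on $c$ are Proposition~\ref{pro:bound}.

Suppose that $c\ge1$, and let $M\in\ker\tau$. Then $S(M)\ne V_{\bar A}$. So $p$ divides $\dim N(M)$, since otherwise $k$ would be a summand of $N(M)^*\otimes N(M)$. For $p=2$ this gives $\dim M\equiv1\bmod4$. By Proposition~\ref{pro:kernel}, $\ker\tau$ is trivial unless $A=B_t$. In that case $c=1$ and $\ker\tau$ is generated by $J_t$, because $S(J_t)$ misses $W=V_{K\sur Z}$.

Projection of $\tau$ to one coordinate splits off the subgroup generated by $L$. With Lemma~\ref{lem:realize} we obtain $\Pic(A,Z)\cong\Z L\oplus\Z^{c-1}\oplus\ker\tau$. By \eqref{eq:pushout},
\[
\Pic(A)\cong\iota(\Z^2)\oplus\Z^{c-1}\oplus\ker\tau,
\]
and $\iota$ is injective.

Suppose that $c=0$. Then $A$ is not a joker algebra. The case $\dim A=2$ is clear, so let $\dim A>2$. If $p$ is odd, Proposition~\ref{pro:kernel} shows that $\Pic(A,Z)$ is trivial. Since $\Omega k$ is not a line, $z$ is even, and $\Pic(A)\cong\Z^2/(2,-p|z|)$. If $p=2$, then $\dim L\equiv3\bmod4$, so Proposition~\ref{pro:kernel} applies to exactly one of $M$ and $M\otimes L$. Hence $\Pic(A,Z)$ has order two and is generated by $L$, and $\Pic(A)\cong\Z^2/(2,-2|z|)$. In both cases the group is $\Z\oplus\Z/2$.
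\end{proof}

\section{Hopf subalgebras of the Steenrod algebra}

The primitives of the Steenrod algebra are the multiples of the $P^0_t$ and, for $p$ odd, of the $Q_i$. They are short and have distinct degrees. Their only nonzero brackets are $[P^0_t,Q_0]=\pm Q_t$, for $p$ odd. By Adams and Margolis \cite{AM74}, the dual of a Hopf subalgebra is the quotient of the dual Steenrod algebra by some of the elements $\xi_t^{p^h}$ and $\tau_i$.

\begin{proof}[Proof of Theorem B]
Let $z$ be the primitive of largest degree in $B$. We count the components of $W$ over $\overline{\F}_p$. If $z$ is the only primitive up to scalars, then $B^\vee$ is monogenic. So $B=\Gamma_r$ with $r\ge2$, and $c=1$.

Otherwise, each other primitive $y$ gives a point $\pi(V_{\langle y\rangle})$ of $W$. We claim that every component contains such a point. Apply Lemma~\ref{lem:comp}. The algebra $E_{m,1}$ does not occur there, because odd primitives of $B$ have square zero. A subalgebra $\Gamma_2\supset Z$ is generated in degrees at least $|z|$, so it acts trivially on primitives and commutes with $y$. Then $\Gamma_2\otimes\langle y\rangle$ is a Hopf subalgebra with irreducible variety, which proves the claim.

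In the same way, commuting primitives give points of the same component. So $c=1$ unless $p$ is odd and $B$ contains $Q_0$ and some $P^0_n$. In that case $z$ is one of the $Q_i$. Any $Q_i$ in $B$ other than $Q_0$ and $z$ commutes with all primitives, and again gives $c=1$. Thus $c=1$ unless the primitives of $B$ are exactly $Q_0$, $P^0_n$ and $Q_n$.

Next we find the joker algebras. The primitives of $B_t$ have degrees $d$ and $(2^t+1)d$. The equation $(2^t+1)(2^a-1)=2^b-1$ in positive integers forces $a=t$ and $b=2t$. So $B$ is a joker algebra exactly when
\[
B^\vee=\F_2[\xi_t,\xi_{2t}]/(\xi_t^{2^{t+1}},\xi_{2t}^2).
\]
This is case (1). By Theorem A, it remains to treat the algebras with primitives $Q_0,P^0_n,Q_n$. For these,
\[
B^\vee=\F_p[\xi_n]/(\xi_n^{p^r})\otimes\Lambda(\tau_0,\tau_n),
\]
and the coproducts of $\xi_{2n}$ and $\tau_{2n}$ show that this is a quotient Hopf algebra exactly when $r\le n$. This is the list in case (2).

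Here $z=Q_n$ and $\bar B=\Gamma_r\otimes\Lambda(Q_0)$, and the class $\lambda_0\zeta=[\xi_n\otimes\tau_0]$ inflates to zero. By Lemma~\ref{lem:steenrod}, $W$ lies in the disjoint union of $V_{\Gamma_r}$ and $V_{\Lambda(Q_0)}$. Both parts occur, since $B$ contains $K_1=\Gamma_r\otimes Z$ and $K_2=\Lambda(Q_0)\otimes Z$. So $c=2$ and $V_B=V_{K_1}\cup V_{K_2}$.

Let $I$ be the kernel of $B\otimes_{\Lambda(Q_0)}\F_p\to\F_p$, an analogue of Alperin's relative syzygies \cite{Al01}. Over $K_1$ it is $\Omega k$. Let $y_a$ be dual to $\xi_n^a$. Then $I$ has a basis consisting of the $y_a$ for $0<a<p^r$ and the $y_az$ for $0\le a<p^r$, and $Q_0y_a=\pm y_{a-1}z$. So over $K_2$ it is a shift of $\Omega^{1-p^r}k$. Hence $I$ is invertible, and $\tau(I\otimes\Omega^{-1}k)=(0,-p^r)$.

Conversely, suppose that $\tau(M)=(0,j)$. By Proposition~\ref{pro:kernel}, $M$ is trivial over $K_1$ and is stably $L^j$ over $K_2$. Let $\chi$ be the even dimension of $zM$ minus its odd dimension. Since $zM$ is $\Gamma_r$-free, $p^r$ divides $\chi$. Over $K_2$, free summands contribute $0$ to $\chi$, and the reduced module $L^j$ contributes $\pm j$. So $p^r$ divides $j$, and $I$ generates the cokernel of $\iota$.
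\end{proof}

\appendix

\section{Central extensions of basic algebras}\label{app:ext}

This appendix proves Proposition~\ref{pro:move}. Its first part is a graded version of the arguments by which \cite{SFB97,BIKP21} recognize elementary group schemes. Except in Lemma~\ref{lem:steenrod}, $k$ is algebraically closed.

Put $q=p^{r-1}$. The dual of $\Gamma_r\otimes\Lambda$ is $k[x]/(x^{pq})\otimes\Lambda(\theta)$. Its group $H^1$ has the basis $\lambda_i=[x^{p^i}]$ for $0\le i<r$, together with $\zeta=[\theta]$. With $b_i=b_{\lambda_i}$, its group $H^2$ has the basis
\[
\lambda_i\lambda_j\ (i<j),\qquad b_i,\qquad\lambda_i\zeta,\qquad\zeta^2 .
\]
We set $\lambda_r=b_r=0$. The same notation applies when one factor is absent. Up to sign, $b_{r-1}$ is represented by the cobar cocycle $\kappa=\sum_{0<j<p}\frac1p\binom pjx^{jq}\otimes x^{(p-j)q}$.

\begin{lemma}\label{lem:steenrod}
Consider a map from $A$ to $\Gamma_r$ or to $\Gamma_r\otimes\Lambda$, and let $I$ be the kernel of the induced map in cohomology. If $\lambda_i\lambda_{r-1}\in I$ with $i<r-1$, then a power of $b_{r-1}$ lies in $I$. If $\lambda_i\zeta\in I$, then a power of $b_j\zeta$ lies in $I$ for every $j\ge i$.
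\end{lemma}

\begin{proof}
The ideal $I$ is stable under Steenrod operations; see \cite{Wi81} and \cite[\S4]{BIKP21}. The only operations that can be nonzero on $\lambda_j$ give $\lambda_{j+1}$ and $b_j$. Let $\eta$ be a power of $b_{r-1}$ or of $\zeta$, or of $\lambda_{r-1}$ if $p=2$. The only nonzero operation on $\eta$ gives $\eta^p$. By the Cartan formula, $\lambda_j\eta\in I$ implies that $\lambda_{j+1}\eta^p$ and $b_j\eta^p$ lie in $I$. Iterating proves the lemma, once we note that $\beta P^0(\lambda_i\lambda_{r-1})=\pm\lambda_{i+1}b_{r-1}$ for $p$ odd.
\end{proof}

\begin{lemma}\label{lem:H2}
Let $m\ge2$. The map $H^2(E_{1,r})\to H^2(E_{m,r})$ has kernel spanned by $b_{r-1}-\alpha\zeta^2$, for some $\alpha\ne0$. Its cokernel is spanned by a class $w$, which is alone in its internal degree. For $\mu\in k$, the substitution $u\mapsto u+\mu u^{p^{m-1}}$ is an automorphism of $E_{m,r}$ over $E_{1,r}$. It sends $w$ to $w+\alpha'\mu^p\zeta^2$, where $\alpha'\ne0$ is independent of $\mu$.
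\end{lemma}

\begin{proof}
The group $H^2$ is dual to the space of minimal relations in the free algebra on the $u_i$ and $\sigma$. For $E_{1,r}$ these are the commutators, the $u_i^p$ and $\sigma^2$. For $E_{m,r}$ the two relations $u^p$ and $\sigma^2$ are replaced by $u^p-\sigma^2$ and $u^{p^m}$. The last has larger degree than all the others, and we let $w$ be dual to it. The element $u^{p^{m-1}}$ is primitive and short, so the substitution is an automorphism. It adds $\mu^pu^{p^m}$ to $u^p-\sigma^2$, and fixes the other relations modulo decomposable ones.
\end{proof}

Let $A$ be a central extension of $E$ by $Z$, and lift the generator of $Z^\vee$ to $\omega\in A^\vee$. Then $A^\vee$ is free over $E^\vee$ on $1,\omega,\dots,\omega^{e-1}$. The reduced coproduct $\gamma$ of $\omega$ is a cobar cocycle in $E^\vee\otimes E^\vee$, and $\omega^e\in E^\vee$. The pair $(\gamma,\omega^e)$ determines $A$. Changing the lift changes $\gamma$ by an arbitrary coboundary. The class $[\gamma]\in H^2(E)$ inflates to zero in $H^2(A)$. It vanishes if and only if $H^1(A)$ is larger than $H^1(E)$. For even $\omega$, the reduced coproduct of $\omega^p$ is $\gamma^p$, so $[\gamma^p]=0$.

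\begin{lemma}\label{lem:list}
Let $E$ be basic. Then either $E=E_{m,r}$ and $A\cong E_{m+1,r}$, with $Z$ generated by $u^{p^m}$, or $\omega$ can be chosen so that $(\gamma,\omega^e)$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
(0,0),\qquad(0,x),\qquad(\kappa,0),\qquad(\theta\otimes\theta,0),\\
(x^q\otimes x^{p^i},0)\ \ (i<r-1),\qquad(x^{p^i}\otimes\theta,0)\ \ (i<r).
\end{gathered}
\end{equation}
In the last four cases, one of $b_{r-1}$, $\zeta$ and $b_{r-1}\zeta$ is nilpotent in $H^*(A)$.
\end{lemma}

\begin{proof}
The map $[\gamma]\mapsto[\gamma^p]$ sends $\lambda_i\lambda_j$ to $\lambda_{i+1}\lambda_{j+1}$ and $b_i$ to $b_{i+1}$, and it kills $\zeta^2$. The group $H^2(\Gamma_r)$ injects into $H^2(E_{m,r})$ by Lemma~\ref{lem:H2}. In the basis of $H^2(E_{1,r})$, only $b_{r-1}$ and $\zeta^2$ have the same internal degree. So, up to a scalar, a nonzero class $[\gamma]$ is one of the following:
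\begin{itemize}
\item $\lambda_i\lambda_{r-1}$, $b_{r-1}$, $\zeta^2$ or $\lambda_i\zeta$;
\item $b_{r-1}-\alpha\zeta^2$ with $\alpha\ne0$, when $E=E_{1,r}$;
\item $w$, when $E=E_{m,r}$ with $m\ge2$.
\end{itemize}

Suppose that $\omega$ is even. For a fixed $\gamma$, two choices of $\omega^p$ differ by a primitive, that is, by a multiple of some $x^{p^j}$. If $j\geq1$, we remove the difference by adding a multiple of $x^{p^{j-1}}$ to $\omega$. If $j=0$, then $|\omega|<|x|$ and $\gamma=0$. Thus, for either parity of $\omega$, a nonzero class determines the extension, and the zero class gives the first two pairs in \eqref{eq:list}.

The classes in the first item give the last four pairs, and Lemma~\ref{lem:steenrod} gives the nilpotence. The extension $E_{m+1,r}\to E_{m,r}$ has nonzero class, since it does not change $H^1$. By Lemma~\ref{lem:H2} this class is of the second or third kind. Rescaling $\sigma$ and $\omega$ then realizes every class of these two kinds.
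\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:move}]
(1) Let $\xi\in V_G$ be minimal. By Lemma~\ref{lem:sub}, $b_\lambda(\xi)\ne0$ for every short primitive $\lambda\in G^\vee$. Since $\xi$ is fixed by $\Gm$, all classes that are nonzero at $\xi$ have the same ratio of internal to cohomological degree. So the even short primitives share one degree, and so do the odd ones. If both kinds exist, these degrees are in the ratio $2:p$.

Choose a point of the affine cone above $\xi$. Evaluating $b_\lambda$ there is additive and semilinear in an even $\lambda$, and evaluating $\lambda$ is linear in an odd $\lambda$. So there is at most one short primitive of each parity, up to scalars. The even primitives of $G^\vee$ are then spanned by a single chain $x,x^p,\dots,x^q$. We obtain a surjection from $G$ onto $\Gamma_r$, $\Lambda$ or $E_{1,r}$ that is an isomorphism on $H^1$. Whichever of $b_{r-1}$ and $\zeta$ exist are nonzero at $\xi$.

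Let $E$ be a basic quotient of $G$ of maximal dimension with $H^1(E)=H^1(G)$, and suppose that $E\ne G$. Take an element of $G^\vee\setminus E^\vee$ of least degree, and let $\omega$ be the last of its iterated $p$th powers outside $E^\vee$. Then $E^\vee[\omega]$ is dual to a central extension of $E$ that is a quotient of $G$. Its class is nonzero, because $H^1$ does not change. By Lemma~\ref{lem:list}, this extension is basic or makes one of $b_{r-1}$, $\zeta$, $b_{r-1}\zeta$ nilpotent. Both are impossible, so $G=E$.

(2) By (1), $\bar A$ is basic, and whichever of $b_{r-1}$ and $\zeta$ exist are nonzero at $\xi$. If $\bar A$ is $\Gamma_1$ or $\Lambda$, then $A$ is small by Lemma~\ref{lem:list}. In the remaining cases we exhibit automorphisms depending on $\mu\in k$, and a function that takes infinitely many values on the resulting orbit of $\xi$.

Let $\bar A=\Gamma_r$ with $r\ge2$. If $p=2$ and $\gamma=x^q\otimes x$, then $A$ is a joker algebra, and $\xi\notin W$ by Lemma~\ref{lem:list}. Otherwise $x\mapsto x+\mu x^q$ extends to an automorphism of $A^\vee$ by
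\[
\omega\mapsto
\begin{cases}
\omega+\mu^{1/p}\omega^q&\text{if }\omega^p=x,\\
\omega+\tfrac12\mu x^{2q}&\text{if }\gamma=x^q\otimes x,\\
\omega&\text{in the other cases.}
\end{cases}
\]
It fixes $b_{r-1}$ and sends $b_0$ to $b_0+\mu^pb_{r-1}$. Use the function $b_0/b_{r-1}$.

Let $\bar A=E_{m,r}$, with $A$ given by one of the pairs \eqref{eq:list}. If $m=1$, scale $\theta$ by $\mu\neq0$ and $\omega$ by the matching power of $\mu$, and use $\zeta^2/b_{r-1}$. If $m\ge2$, the automorphisms of Lemma~\ref{lem:H2} fix $x$ and $\theta$. So they extend to $A^\vee$ by fixing $\omega$. Use $w/\zeta^2$.

Finally let $A=E_{m+1,r}$. If $r=1$, it is small. If $r\ge2$, then $u\mapsto u+\mu u_0$ is an automorphism that fixes $u^{p^m}$. It sends $\lambda_0$ to $\lambda_0+\mu\lambda_{r-1}$, and we use $b_0/b_{r-1}$ again.
\end{proof}

\section{The number of components}

Extending the field cannot decrease $c$, so in this appendix $k$ is algebraically closed.

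\begin{lemma}\label{lem:comp}
Every component of $W$ contains the nonempty set $\pi(V_F\setminus V_Z)$ for a Hopf subalgebra $F\subset A$ of one of three kinds: $F=\langle y\rangle$ for a short primitive $y\notin kz$; $F=\Gamma_2\supset Z$; or $F=E_{m,1}$ with $m\ge2$.
\end{lemma}

\begin{proof}
The preimage of the component in $V(\rho)$ is nonempty, projective and $\Gm$-stable, so it contains a fixed point. This point is minimal for some Hopf subalgebra $F_0\neq Z$, which is basic by Proposition~\ref{pro:move}. The set $V_{F_0}\setminus V_Z$ is irreducible, so it maps into the component. If $F_0$ has a short primitive outside $kz$, we are done. Otherwise $F_0$ is $\Gamma_r$ with $r\ge2$ or $E_{m,1}$ with $m\ge2$.
\end{proof}

\begin{pro}\label{pro:bound}
We have $c\le2$. If $p$ is odd and $A$ is concentrated in even degrees, then $c\le1$.
\end{pro}

\begin{proof}
In Lemma~\ref{lem:comp}, the image of $F$ in $\bar A$ is generated by primitives. By Lemma~\ref{lem:W}, we may therefore assume that $\bar A$ is generated by primitives. Equivalently, $p$th powers vanish on the augmentation ideal of $\bar A^\vee$ \cite{MM65}. In the notation of Appendix~\ref{app:ext} we then have $\gamma^p=0$, and we may replace $(\gamma,\omega^e)$ by $(\gamma,0)$. This does not change the coproducts of the basis elements $f\omega^i$, where $f\in\bar A^\vee$ and $i<e$. So it changes neither the algebra map $A\to\bar A$ nor $W$. Now $A$ is generated by primitives, so it is the restricted enveloping algebra of a graded restricted Lie superalgebra $\g$ \cite{MM65}.

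Put
\[
X(\g)=\{x+\sigma\in\g_{\mathrm{even}}\oplus\g_{\mathrm{odd}}:\ [x,\sigma]=0,\ x^p+\sigma^2=0\},
\]
and give $x$ weight $2$ and $\sigma$ weight $p$. There is a natural homeomorphism from $X(\g)$ onto the affine cone over $V_A$, compatible with scaling. This is due to \cite{SFB97} in the even case and to \cite{DK21} in general. The equations are invariant under translation by $kz$. They define a closed subset $Y(\g)$ of the weighted projective space on $\g/kz$, which maps continuously onto $W$. We prove the bounds for $Y(\g)$ by induction on $\dim\g$, counting the empty set as connected.

Let $\Phi=\Phi(\g)$ be the span of all brackets and all $p$th powers of even elements. Then $g=\dim\g/\Phi$ is the minimal number of generators. The set $Y(\g)$ is cut out by $\dim\Phi$ equations in a weighted projective space of dimension $\dim\g-2$. The common zero locus of $n$ forms in $\mathbb P^N$ is nonempty if $n\le N$ and connected if $n<N$ \cite[\S3.3]{La04}. Passing to a finite cover by $\mathbb P^N$, we see that $Y(\g)$ is nonempty if $g\ge2$ and connected if $g\ge3$. It is empty if $g=1$. We also record:
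\begin{itemize}
\item[$(*)$] $Y(\g)$ is connected if $\g$ has a homogeneous central element outside $\Phi$ that is even or has square zero.
\end{itemize}
Indeed, we may assume that $\g$ is generated by this element and one more. Then the $p$th power map is semilinear. The set $X(\g)$ is either a linear subspace, or is defined inside one by an equation $f^p+f'^2=0$ with $f,f'$ independent linear forms. In both cases it is irreducible.

So assume $g=2$ and $z\in\Phi$. Every component of $Y(\g)$ contains a point fixed by the grading action of $\Gm$. Such a point is represented by a \emph{homogeneous solution} $x+\sigma\in X(\g)$, meaning that $x$ and $\sigma$ are homogeneous, with $p|x|=2|\sigma|$ if both are nonzero. If all homogeneous solutions lie in one proper subalgebra containing $z$, we conclude by induction. Otherwise $\g$ is generated by two elements $a,b$, each of which is the even or the odd part of a homogeneous solution. There are three cases.

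\emph{Case 1: $p=2$, or $a$ and $b$ are odd.} Then $a^2=b^2=0$. For odd generators with $|a|\le|b|$, this holds because the even part of a solution has smaller degree than its odd part: first $a^2=0$, and then there are no even elements below degree $|b|$. So $[a,b]$ is central, and $\Phi$ is spanned by the elements $[a,b]^{p^i}$. Hence $X(\g)=(ka\cup kb)+kz$, and $Y(\g)$ consists of two points.

\emph{Case 2: $p$ is odd, and $a$ and $b$ are even.} Then $\g$ is even and $a^p=b^p=0$. Each homogeneous solution $x$ lies in the proper subalgebra $kx+\Phi$. By induction $Y(kx+\Phi)$ is connected, and it contains $Y(\Phi)$. So $Y(\g)$ is connected if $Y(\Phi)\ne\emptyset$. Otherwise $\Phi$ has one generator, which must be $[a,b]$. The brackets of $[a,b]$ with $a$ and $b$ have degrees strictly between $|a|+|b|$ and $p(|a|+|b|)$, so they vanish. Then the $p$th power map is semilinear, $X(\g)$ is a linear subspace, and $Y(\g)$ is connected.

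\emph{Case 3: $a$ is even and $b$ is odd.} By $(*)$ we may assume $[a,b]\ne0$. We claim that $b^2=0$. If not, there is a homogeneous solution $x+b$ with $x^p\ne0$. Since $|x|<|b|$, the element $x$ is a multiple of some $a^{p^i}$. Hence $a^p\ne0$ and $p|a|/2\le|b|$. A homogeneous solution $a+\sigma$ then has $\sigma\ne0$ and $|\sigma|\le|b|$. So $\sigma$ is a multiple of $b$, which contradicts $[a,b]\ne0$.

It follows that $\Phi$ lies in degrees greater than $|a|$. So every homogeneous solution lies in the centralizer $\mathfrak c$ of $a$ or in $\m=kb+\Phi$. The set $Y(\mathfrak c)$ is connected by $(*)$. The odd part of $\Phi(\m)$ lies in degrees greater than $|a|+|b|$, so $b$ and $[a,b]$ are independent modulo $\Phi(\m)$. They commute, as one sees by applying $\operatorname{ad}a$ to $[b,b]=0$. Thus either $\m$ needs at least three generators, or $(*)$ applies to $b\in\m$. In both cases $Y(\m)$ is connected, and so $Y(\g)$ has at most two components.
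\end{proof}

\begin{thebibliography}{BIKP21}

\bibitem[AM74]{AM74} J. F. Adams and H. R. Margolis, \emph{Sub-Hopf-algebras of the Steenrod algebra}, Proc. Cambridge Philos. Soc. 76 (1974), 45--52.

\bibitem[AP76]{AP76} J. F. Adams and S. B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 475--509.

\bibitem[Al01]{Al01} J. L. Alperin, \emph{A construction of endo-permutation modules}, J. Group Theory 4 (2001).

\bibitem[Be91]{Be91} D. J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem[BC20]{BC20} D. J. Benson and J. F. Carlson, \emph{Endotrivial modules for nilpotent restricted Lie algebras}, Arch. Math. 114 (2020).

\bibitem[BIK08]{BIK08} D. J. Benson, S. B. Iyengar and H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[BIKP21]{BIKP21} D. J. Benson, S. B. Iyengar, H. Krause and J. Pevtsova, \emph{Detecting nilpotence and projectivity over finite unipotent supergroup schemes}, Selecta Math. 27 (2021); arXiv:1901.08273.

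\bibitem[BPW21]{BPW21} P. A. Bergh, J. Y. Plavnik and S. Witherspoon, \emph{Support varieties for finite tensor categories: complexity, realization, and connectedness}, J. Pure Appl. Algebra 225 (2021).

\bibitem[BR17]{BR17} P. Bhattacharya and N. Ricka, \emph{The stable Picard group of $\A(2)$}, arXiv:1702.01493.

\bibitem[Ca06]{Ca06} J. F. Carlson, \emph{Constructing endotrivial modules}, J. Pure Appl. Algebra 206 (2006).

\bibitem[CN11]{CN11} J. F. Carlson and D. K. Nakano, \emph{Endotrivial modules for finite group schemes}, J. Reine Angew. Math. 653 (2011); numbering as in arXiv:0906.3145.

\bibitem[CT04]{CT04} J. F. Carlson and J. Th\'evenaz, \emph{The classification of endo-trivial modules}, Invent. Math. 158 (2004), 389--411.

\bibitem[CT05]{CT05} J. F. Carlson and J. Th\'evenaz, \emph{The classification of torsion endo-trivial modules}, Ann. of Math. 162 (2005).

\bibitem[CF22]{CF22} H. Chang and R. Farnsteiner, \emph{Varieties of subalgebras and endotrivial modules}, arXiv:2209.02512.

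\bibitem[Da78]{Da78} E. C. Dade, \emph{Endo-permutation modules over $p$-groups, I, II}, Ann. of Math. 107 and 108 (1978).

\bibitem[DK21]{DK21} C. M. Drupieski and J. R. Kujawa, \emph{Support schemes for infinitesimal unipotent supergroups}, Adv. Math. 384 (2021); arXiv:1811.04840.

\bibitem[GG82]{GG82} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem[La04]{La04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mar83]{Mar83} H. R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[MM65]{MM65} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[PY22]{PY22} J. Pan and R. Yan, \emph{The stable Picard group of $A(n)$}, arXiv:2212.09985.

\bibitem[SFB97]{SFB97} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. 10 (1997).

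\bibitem[Wi81]{Wi81} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. 264 (1981), 137--150.

\end{thebibliography}

\end{document}
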